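\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dR}{\mathbb R}
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{A non-backtracking method for random biregular graphs\\ with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectral gap of a uniformly random bipartite graph with $n$ left vertices of degree $d$ and $m\ge n$ right vertices of degree $k$, where $2\le k\le n/2$. For fixed degrees the analog of Friedman's theorem is known. For growing and unbalanced degrees only bounds up to a constant factor were available, and only in part of the parameter range. We show that whenever $d\to\infty$, the largest and the smallest nontrivial singular values of the biadjacency matrix are
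\[
\sqrt{\frac{d(n-k)}{n-1}}\ \pm\ (1+o(1))\sqrt{(k-1)\Big(1-\frac kn\Big)}
\]
with high probability. There is no condition on the speed at which $d$ grows, on the density, or on the aspect ratio $m/n$. We obtain the limiting spectral distribution in the same generality, and the spectral edges of random regular hypergraphs of growing degree. The proof replaces the uniform model by one with independent vector-valued edge weights, which we control through a non-backtracking wedge operator.
\end{abstract}

\section{Introduction}

The spectral gap of a graph controls its expansion, and random regular graphs are the benchmark for how large the gap can be. Friedman \cite{Fri} proved Alon's conjecture that the nontrivial eigenvalues of a random $d$-regular graph are at most $2\sqrt{d-1}+o(1)$ in absolute value when $d$ is fixed; see \cite{Bor} for a second proof and \cite{HMY} for the fluctuations. For growing $d$, the uniform model is much harder to handle. The asymptotic value $2\sqrt{d(1-d/n)}$ was reached in a series of works, each covering a range of degrees \cite{BHKY,Sar,He}.

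Many uses of expanders, including codes, designs and sampling patterns for matrix completion, call for \emph{unbalanced} bipartite graphs. Let $X$ be the $n\times m$ biadjacency matrix of a uniformly random bipartite graph with left degree $d$ and right degree $k\le d$, and let $s_1\ge\dots\ge s_n$ be its singular values. Then $s_1=\sqrt{dk}$. For fixed degrees, Brito, Dumitriu and Harris \cite{BDH} showed that all the others lie within $\sqrt{k-1}+o(1)$ of $\sqrt{d-1}$, which matches the Alon--Boppana bound of \cite{FL,LS}.

Much less is known when the degrees grow. Zhu \cite{Zhu} proved that $s_2=O(\sqrt d)$ when $k=O(n^{2/3})$, and that $\max_{i\ge2}|s_i^2-d|=O(\sqrt d)$ when $k$ is fixed and $d=O(n^2)$. Tikhomirov and Youssef \cite{TY} proved $s_2=O(\sqrt d)$ for dense square matrices. When $m\gg n$, the nontrivial singular values occupy a window of width about $\sqrt k$, which a bound of order $\sqrt d$ cannot see. The sharp window was found in \cite{GMM} for slowly growing degrees, but only after the edges are given independent random signs. This leaves the following question:

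\emph{Where are the spectral edges of a random biregular graph with arbitrary degrees?}

We answer it to first order. The precise statements are Theorems~\ref{thm:edge} and~\ref{thm:bulk}.

\begin{theorem}[informal]
For all degrees with $d\to\infty$, the nontrivial spectrum of $XX^\top$ follows a rescaled Marchenko--Pastur or semicircle law, and it has no outliers on either side.
\end{theorem}

Our main tool is the \emph{non-backtracking wedge operator}, which Stephan and Zhu \cite{SZ} introduced for the completion of long matrices with independently sampled entries. It follows non-backtracking walks from the short side back to the short side, two edges at a time. Its spectral radius therefore lives on the geometric-mean scale $\sqrt{dk}$ and is not affected by vertices of large degree. We need both properties. The scale $\sqrt{dk}$ is the width of the spectrum that we want to locate, and the independent model that we compare with has vertices of large degree when $d\ll\log n$.

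The difficulty absent from \cite{SZ} is that $X$ has $n+m$ hard constraints and no independence. We remove the column constraints by compressing $XX^\top$ to the vectors that sum to zero on small blocks of rows. We remove the row constraints by writing the compressed matrix, up to a small error, as a conditional expectation of a matrix with independent vector entries. Neither step uses enumeration of graphs with given degrees, and both work for all parameters at once.

\section{Setting and main results}

\subsection{Detailed setting}\label{sec:setting}

Let $m,d,k$ be integers depending on $n$, with $nd=mk$, $m\ge n$ and $2\le k\le n/2$. Let $X$ be uniform among the matrices in $\{0,1\}^{n\times m}$ with all row sums $d$ and all column sums $k$. The vector $\ind$ is a top eigenvector of $XX^\top$, and $s_2^2,\dots,s_n^2$ are the eigenvalues on $\ind^\perp$. Exchanging zeros and ones preserves these eigenvalues, so the assumption $k\le n/2$ loses nothing.

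\paragraph{Parameters} The results are stated in terms of
\[
p=\frac kn,\qquad \mu=\frac{d(n-k)}{n-1},\qquad \kappa=(k-1)(1-p),\qquad \sigma=\sqrt{\mu\kappa}.
\]
The entries $c_{ii'}=(XX^\top)_{ii'}$, $i\ne i'$, are the codegrees. In every row their average is $\bar c=d(k-1)/(n-1)$, and $\mu=d-\bar c$. We will use
\begin{equation}\label{eq:par}
\frac d2\le\mu\le d,\qquad \frac k4\le\kappa\le k,\qquad \frac\kappa\mu\le\frac kd\le1,\qquad \kappa\le\sigma\le\mu,\qquad \bar c\le\frac{dk}n .
\end{equation}

\paragraph{The block quotient} Fix an integer $L\ge100$. Split the first $NL$ rows, $N=\lfloor n/L\rfloor$, into blocks $I_1,\dots,I_N$ of size $L$. Let $\cH_a\subset\dR^n$ be the space of vectors supported on $I_a$ with sum zero, and let $P_a$ be the projection onto it. Put $\cH=\bigoplus_a\cH_a$ and $P=\sum_aP_a$. Write $Y=PX$ and $Y_a=P_aX$, and let $y_{aj}$ be the $j$-th column of $Y_a$.

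The \emph{profile} of $X$ is the array $n_{aj}=\sum_{i\in I_a}X_{ij}$. It determines
\[
w_{aj}=\|y_{aj}\|^2=\frac{n_{aj}(L-n_{aj})}L,\qquad V_a=\frac1{L-1}\sum_jw_{aj}.
\]
The \emph{quotient graph} $\Gamma$ has left vertices $a\in[N]$, right vertices $j\in[m]$, and an edge $(a,j)$, written $a\sim j$, when $w_{aj}>0$. Its left degrees are at most $Ld$ and its right degrees are at most $k$. A column of $X$ projected onto $\ind^\perp$ has squared norm $k(1-p)$. Hence, for every edge $(a,j)$,
\begin{equation}\label{eq:w}
1-\frac1L\le w_{aj}\le\frac L4,\qquad \sum_bw_{bj}\le k(1-p),\qquad \sum_{b\ne a}w_{bj}\le k(1-p)-1+\frac1L\le\Big(1+\frac2L\Big)\kappa.
\end{equation}

\paragraph{The independent model} Given the profile, let $z_{aj}=P_a\ind_{S_{aj}}$, where the $S_{aj}\subset I_a$ are independent uniform subsets of size $n_{aj}$. Then
\begin{equation}\label{eq:z}
\dE z_{aj}=0,\qquad \|z_{aj}\|^2=w_{aj},\qquad \dE z_{aj}z_{aj}^\top=\frac{w_{aj}}{L-1}P_a .
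\end{equation}
Let $Z_a$ have columns $z_{aj}$, and put $Z=\sum_aZ_a$. Once the profile is fixed, only the row constraints on $X$ remain. So, given the profile, \emph{the $Y_a$ are independent, and $Y_a$ has the law of $Z_a$ conditioned on $\sum_jz_{aj}=0$.} For a matrix $W$ with columns in $\cH$ we write $W_a=P_aW$ and define the hollowed Gram matrix
\[
H(W)=\sum_{a\ne b}W_aW_b^\top .
\]

\paragraph{The non-backtracking wedge matrix} Suppose that each edge $(a,j)$ of $\Gamma$ carries a vector $x_{aj}\in\cH_a$. Define matrices indexed by the edges of $\Gamma$ by
\begin{equation}\label{eq:B}
(B_1)_{aj,bj'}=\ind_{a=b}\ind_{j\ne j'}\langle x_{aj},x_{aj'}\rangle,\qquad (B_2)_{aj,bj'}=\ind_{a\neq b}\ind_{j=j'},\qquad B=B_1B_2 .
\end{equation}
A walk that has reached $a$ from $j$ is continued by $B$ along a wedge $a\to j'\to b$, with $j'\ne j$ and $b\ne a$. For scalar weights, $B$ has the same nonzero spectrum as the operator of \cite{SZ}.

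\subsection{Main results}

Limits are taken as $n\to\infty$, and ``with high probability'' means with probability tending to one.

\begin{theorem}[Spectral edges]\label{thm:edge}
If $d\to\infty$, then in probability
\[
\frac{s_2^2-\mu-\kappa}{\sigma}\to2\qquad\text{and}\qquad\frac{s_n^2-\mu-\kappa}{\sigma}\to-2 .
\]
Consequently $s_2=\sqrt\mu+(1+o(1))\sqrt\kappa$ and $s_n=\sqrt\mu-(1+o(1))\sqrt\kappa$ with high probability.
\end{theorem}

For $\gamma\in[0,1]$, let $\nu_\gamma$ be the probability measure with density
\[
\frac{\sqrt{4-(x-\sqrt\gamma)^2}}{2\pi(1+\sqrt\gamma\,x)}\qquad\text{on }[\sqrt\gamma-2,\sqrt\gamma+2].
\]
It is the standardized Marchenko--Pastur law for $\gamma>0$ and the semicircle law for $\gamma=0$. Its mean is zero and its $i$-th free cumulant is $\gamma^{(i-2)/2}$ for $i\ge2$ \cite{NS}.

\begin{theorem}[Limiting distribution]\label{thm:bulk}
If $d\to\infty$ and $\kappa/\mu\to\gamma$, then the empirical distribution of $(s_i^2-\mu)/\sigma$, $2\le i\le n$, converges weakly in probability to $\nu_\gamma$.
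\end{theorem}

Every sequence of degrees has a subsequence on which either $d\to\infty$ or $(d,k)$ is constant. In the second case $s_2\le\sqrt{d-1}+\sqrt{k-1}+o(1)$ with high probability by \cite{BDH}. We obtain a version of Friedman's theorem with no growth assumption.

\begin{corollary}[Almost Ramanujan for all degrees]
For arbitrary sequences with $3\le k\le n/2$ and $k\le d$, with high probability
$s_2\le\sqrt{d-1}+(1+o(1))\sqrt{k-1}$.
\end{corollary}

\subsection{Discussion}

\paragraph{Comparison to \cite{Zhu}} Theorem~\ref{thm:edge} replaces the unspecified constants of \cite{Zhu} by the exact ones and removes both of its restrictions on the degrees. To our knowledge, even the order $\sqrt{dk}$ of $s_2^2-s_n^2$ was not known for general growing $k\ll d$. The center must be $\mu$ and not $d$: the difference $\bar c$ exceeds the width of the spectrum once $dk\gg n^2$. The theorem also shows that $X$ has rank $n$ with high probability if $d\to\infty$ and $\liminf m/n>1$. Theorem~\ref{thm:bulk} was known in restricted ranges of degrees \cite{DJ,Tran,DZglobal}.

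\paragraph{Origin of the tools} The operator \eqref{eq:B}, and the bookkeeping of walks by cycle rank and left--right imbalance, are adapted from \cite{SZ}. Resampling two rows given their sum is the shuffling argument of Cook \cite{Cook}. Comparing a constrained sample with an independent one through a conditional expectation goes back to Hoeffding \cite{Hoe}. Weighted Ihara--Bass formulas and the resulting matrix inequalities appear in \cite{WF,FM,BBK}, and in \cite{DZextreme} for the smallest singular value. Our count of walks in a fixed graph with few cycles follows \cite{Bor,MOP}. For $d>n^2$ we bound the independent model by an inequality of \cite{BvH} in place of the trace method. The new steps are the block compression and the coupling of Proposition~\ref{prop:coupling}, which lose only a factor arbitrarily close to one.

\paragraph{Limits of the method} We obtain no rate of convergence, and we do not decide whether the graph is exactly Ramanujan. The coupling uses a local limit theorem, so it needs $d\to\infty$ and does not reprove \cite{BDH}.

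\subsection{Application to random regular hypergraphs}

The columns of $X$ are the edges of a $d$-regular $k$-uniform hypergraph, with repeated edges allowed. Its adjacency matrix is $XX^\top-dI$, so Theorem~\ref{thm:edge} gives its spectral edges whenever $k\le d\to\infty$. For simple hypergraphs we get the following extension of the fixed-degree result of \cite{DZhyper}.

\begin{corollary}[Regular hypergraphs]\label{cor:hyper}
Fix $k\ge3$, and let $d\to\infty$ with $d=o(n^{k/2-1})$ and $k\mid nd$. With high probability, the largest and the smallest nontrivial adjacency eigenvalues of a uniform simple $d$-regular $k$-uniform hypergraph on $n$ vertices are
\[
-\frac{d(k-1)}{n-1}\pm(2+o(1))\sqrt{d(k-1)} .
\]
\end{corollary}

\section*{Organization of the appendix}

Appendix~\ref{sec:structure} states three technical propositions and deduces Theorem~\ref{thm:edge} from them and from Theorem~\ref{thm:bulk}. The remaining proofs are arranged as follows.
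\begin{enumerate}
\item Appendix~\ref{sec:local} studies the quotient graph and proves Corollary~\ref{cor:hyper}.
\item Appendix~\ref{sec:coupling} couples the constrained and the independent models.
\item Appendices~\ref{sec:ihara} and~\ref{sec:trace} bound the independent model, through an Ihara--Bass formula and the trace method for $B$.
\item Appendix~\ref{sec:bulk} proves Theorem~\ref{thm:bulk}.
\end{enumerate}

\appendix

\section{Spectral structure of the compressed matrix}\label{sec:structure}

\subsection{Preliminaries}

From now on $d\to\infty$, so $\sigma\to\infty$, and $n$ is large in terms of $L$. Constants $C,c>0$ and asymptotic notation may depend on $L$. It suffices to prove each convergence along a subsequence of any given subsequence, so we may assume that $k$ is bounded or that $k\to\infty$. Set
\[
\ell=\lceil\log^2n\rceil,\qquad r=\sqrt{\log n},\qquad d_0=\exp\big((\log\log n)^2\big).
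\]
The \emph{cycle rank} of a connected graph with $e$ edges and $v$ vertices is $g=e-v+1$.

Let $A$ be the restriction of $XX^\top-(\mu+\kappa)I$ to $\ind^\perp$. Its compression to $\cH$ is
\begin{equation}\label{eq:PAP}
PAP=H(Y)-\kappa P+\sum_a\big(Y_aY_a^\top-\mu P_a\big).
\end{equation}

\begin{lemma}[Block compression]\label{lem:compress}
For every $t>0$, \ $\dP(\|A\|>t)\le2\,\dP\big(\|PAP\|>(1-12/L)t\big)$.
\end{lemma}

\begin{proof}
Let $Q$ be the conjugate of $P$ by a uniform permutation matrix independent of $X$. The rows of $X$ are exchangeable, so $\|QAQ\|$ and $\|PAP\|$ have the same law. Given $X$, choose a unit vector $v\in\ind^\perp$ with $Av=\lambda v$ and $|\lambda|=\|A\|$, and put $v'=v-Qv$. By symmetry, $\dE Q$ is $N(L-1)/(n-1)$ times the projection onto $\ind^\perp$. Hence $\dE[\|v'\|^2\mid X]\le2/L$, and $\|v'\|^2\le4/L$ with conditional probability at least $1/2$. On that event, since $\langle v,v'\rangle=\|v'\|^2$,
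\[
|\langle Qv,AQv\rangle|=\big|\lambda-2\lambda\|v'\|^2+\langle v',Av'\rangle\big|\ge(1-12/L)\|A\|. \qedhere
\]
\end{proof}

\subsection{Main technical results}

\begin{proposition}[Typical profiles]\label{prop:local}
There is a deterministic sequence $\eta=\eta_n\to0$ such that, with high probability, every block satisfies
\begin{equation}\label{eq:good}
\|Y_aY_a^\top-\mu P_a\|\le\eta\sigma
\end{equation}
and the profile has the following properties.
\begin{itemize}
\item[(A1)] $|V_a-\mu|\le\eta\sigma$ for every $a$.
\item[(A2)] Any two left vertices of $\Gamma$ have at most $c_*=\min\{L^2(2\bar c+16\log n),\ L^2\bar c+\eta\sigma\}$ common neighbors.
\item[(A3)] If $d<d_0$, every connected subgraph of $\Gamma$ with $e\le2\ell$ edges has cycle rank at most $1+e/r$.
\item[(A4)] All but at most $\eta nd$ edges $(a,j)$ satisfy $\big|\sum_{b\ne a}w_{bj}-(1-1/L)\kappa\big|\le\eta\kappa$.
\end{itemize}
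\end{proposition}

Call $Y_a$ \emph{good} if \eqref{eq:good} holds. Call a profile \emph{admissible} if it has positive probability and satisfies (A1)--(A4). The next two propositions are conditional on an admissible profile. Their error terms are uniform over such profiles and over blocks.

\begin{proposition}[Removing the row constraints]\label{prop:coupling}
Fix $\eps\in(0,1/2)$ and put $\theta=(1-\eps)^2$. For each $a$ there is a coupling of $Y_a$ and $Z_a$ such that, uniformly over good values of $Y_a$ and over $j$,
\[
\big\|\dE[Z_a\mid Y_a]-\theta Y_a\big\|_F=o(1),\qquad
\big\|\dE[Z_aZ_a^\top\mid Y_a]-\mu P_a\big\|=o(\mu),\qquad
\dP(z_{aj}\ne y_{aj}\mid Y_a)\le3\eps .
\]
\end{proposition}

\begin{proposition}[The independent model]\label{prop:indep}
There is a random variable $\xi=\xi(Z)\ge0$ with $\dE\xi=o(\sigma)$ such that, for both signs,
\begin{equation}\label{eq:indep}
\pm\big(H(Z)-\kappa P\big)\preceq\Big(\Big(2+\frac5L\Big)\sigma+\xi\Big)P+\ind_{d\le n^2}\,\frac\kappa\sigma\sum_a\big(Z_aZ_a^\top-\mu P_a\big).
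\end{equation}
\end{proposition}

When $d$ grows slowly, the last term of \eqref{eq:indep} is not small, because some rows of $Z$ have an atypically large norm. It becomes small after we take the expectation given $Y$.

\subsection{Proof of Theorem~\ref{thm:edge}}

Condition on an admissible profile. Apply Proposition~\ref{prop:coupling} with $\eps=1/L$, independently in each block, and work on the event that all blocks are good. Write $\dE[Z\mid Y]=\theta Y+E$. The block $E_a$ has Frobenius norm $o(1)$ and vanishes outside the columns $j\sim a$. For $v\in\dR^m$ we therefore have
\[
\|Ev\|^2=\sum_a\|E_av\|^2\le o(1)\sum_a\sum_{j\sim a}v_j^2\le o(k)\|v\|^2 .
\]
Put $\Lambda=\|H(Y)-\kappa P\|$. By \eqref{eq:good}, $\|Y\|^2\le\Lambda+3\mu$. Each term of $H$ involves two distinct blocks, so independence gives $\dE[H(Z)\mid Y]=H(\theta Y+E)$. Deleting the diagonal blocks of a matrix at most doubles its norm. Hence, using \eqref{eq:par},
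\[
\big\|\dE[H(Z)\mid Y]-\theta^2H(Y)\big\|\le4\|Y\|\|E\|+2\|E\|^2=o(\sigma+\Lambda).
\]
Now take the expectation of \eqref{eq:indep} given $Y$. Its last term becomes $o(\kappa\mu/\sigma)=o(\sigma)$, and so
\[
\theta^2\Lambda\le(2+5/L)\sigma+(1-\theta^2)\kappa+\dE[\xi\mid Y]+o(\sigma+\Lambda).
\]
By Markov's inequality, $\dE[\xi\mid Y]=o(\sigma)$ with high probability. Since $\theta^2\ge1-4/L$ and $\kappa\le\sigma$, we get $\Lambda\le(2+20/L)\sigma$. Proposition~\ref{prop:local} and \eqref{eq:PAP} then give $\|PAP\|\le(2+21/L)\sigma$ with high probability, unconditionally. As $L$ is arbitrary, Lemma~\ref{lem:compress} shows that with high probability
\[
\max_{i\ge2}|s_i^2-\mu-\kappa|=\|A\|\le(2+o(1))\sigma .
\]

For the reverse inequalities, pass to a subsequence with $\kappa/\mu\to\gamma$, so that $\kappa/\sigma\to\sqrt\gamma$. Both points $\sqrt\gamma\pm2$ belong to the support of $\nu_\gamma$, so Theorem~\ref{thm:bulk} gives the two limits.

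Finally, suppose that $s\ge0$ and $|s^2-x^2|\le\delta\sigma$, where $x=\sqrt\mu\pm\sqrt\kappa$. If $\kappa\le\mu/4$, then $|s-x|\le\delta\sigma/x\le2\delta\sqrt\kappa$. Otherwise $|s-x|\le\sqrt{\delta\sigma}\le\sqrt{2\delta\kappa}$. This gives the last assertion. \qed

\section{Local study of $\Gamma$}\label{sec:local}

Fix two rows $i\ne i'$ and condition on all the other rows. This determines the set $J$ of columns in which exactly one of the two rows has a one. Row $i$ occupies a uniform subset of $J$ of size $|J|/2$. We use this fact twice.

\begin{lemma}\label{lem:cells}
If a set $F$ of cells meets at most $t<n$ rows, then $\dP(X=1\text{ on }F)\le(k/(n-t))^{|F|}$.
\end{lemma}

\begin{proof}
Take $(i,j)\in F$, and let $\mathcal E$ be the event that $X=1$ on the rest of $F$. We may assume $\dP(\mathcal E)>0$. Let $i'$ be a row that $F$ does not meet. Condition on $\mathcal E$ and on the rows other than $i,i'$. If $j\notin J$, then $X_{ij}=X_{i'j}$. If $j\in J$, then $\mathcal E$ assigns some number $b\ge0$ of other elements of $J$ to row $i$. So $X_{ij}=1-X_{i'j}$ equals one with probability $(|J|/2-b)/(|J|-b)\le1/2$. It follows that $\dP(X_{ij}=1\mid\mathcal E)\le\dP(X_{i'j}=1\mid\mathcal E)$. There are at least $n-t$ choices of $i'$, and the right-hand sides sum to at most $k$. Induction on $|F|$ finishes the proof.
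\end{proof}

\begin{lemma}\label{lem:codeg}
With high probability, $\max_{i\ne i'}c_{ii'}\le2\bar c+16\log n$ and $\max_{i\ne i'}|c_{ii'}-\bar c|=o(\sigma)$.
\end{lemma}

\begin{proof}
Let $h,i,i'$ be distinct rows, and condition on the rows other than $i,i'$. Then $c_{hi}+c_{hi'}$ is fixed. The difference $c_{hi}-c_{hi'}$ is a sum of at most that many draws, without replacement, from a balanced population of signs. By Hoeffding's inequality \cite{Hoe},
\[
|c_{hi}-c_{hi'}|\le\sqrt{8(c_{hi}+c_{hi'})\log n}
\]
except with probability $2n^{-4}$. Suppose that this holds for all triples. Fix $h$, and let $c^+\ge\bar c\ge c^-$ be the largest and the smallest of the $c_{hi}$. Then $c^+-c^-\le4\sqrt{c^+\log n}\le c^+/2+8\log n$. So $c^+\le2\bar c+16\log n$ and $c^+-c^-=O(\sqrt{\bar c\log n}+\log n)$. By \eqref{eq:par}, this is $o(\sigma)$ when $d\ge\log^3n$.

When $d<\log^3n$, Lemma~\ref{lem:cells} bounds the probability that some codegree is at least $3$ by $n^2m^3(k/(n-2))^6=O(d^3k^3/n)=o(1)$. Since $\sigma\to\infty$, the claim follows in this case too.
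\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The matrix $XX^\top-\mu I-\bar c\,\ind\ind^\top$ has zero diagonal and off-diagonal entries $c_{ii'}-\bar c$. Also $Y_aY_a^\top=P_aXX^\top P_a$ and $P_a\ind=0$. So Lemma~\ref{lem:codeg} gives \eqref{eq:good}, and taking traces gives (A1). Two blocks $a\neq b$ have at most $\sum_{i\in I_a,i'\in I_b}c_{ii'}$ common neighbors, which gives (A2).

For (A3), consider connected bipartite graphs with $e\le2\ell$ edges and cycle rank $g$. Choosing a spanning tree and $g$ more edges, we see that there are at most $2\cdot4^e(e+1)^{2g}$ types. Since $m\le nd$, each type has at most $n^{e+1-g}d^e$ placements. An edge $(a,j)$ requires $X_{ij}=1$ for some $i\in I_a$, so by Lemma~\ref{lem:cells} a placement lies in $\Gamma$ with probability at most $(2Lk/n)^e$. The expected number of such subgraphs is thus at most
\[
2(8Ld^2)^e(e+1)^{2g}n^{1-g}.
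\]
A violation of (A3) has $g\ge2$ and $e<r(g-1)$. For $d<d_0$ the bound is then at most $n^{-(g-1)/2}$, and its sum over $e$ and $g$ is $o(1)$.

For (A4), note that each column of $X$ is a uniform $k$-subset of $[n]$. If $k$ is bounded, then with high probability its elements lie in $k$ different blocks. In that case each sum in (A4) equals $(k-1)(1-1/L)$, and $\kappa=k-1-o(1)$. If $k\to\infty$, then $\sum_bw_{bj}$ has mean
\[
\frac{N(L-1)}{n-1}\,k(1-p)=(1+o(1))\Big(1-\frac1L\Big)\kappa .
\]
Replacing one element of the subset changes the sum by at most $2$, so exposing the elements one at a time shows that its variance is $O(k)$. Also $w_{aj}=o(\kappa)$. In both cases, Markov's inequality shows that with high probability only $o(m)$ columns are exceptional. They carry $o(mk)=o(nd)$ edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
By Lemma~\ref{lem:cells}, two given columns are equal with probability at most $\binom nk(k/(n-k))^{2k}=O(n^{-k})$. As $m=o(n^{k/2})$, all columns are distinct with high probability. Given this event, they form a uniform simple $d$-regular hypergraph. Apply Theorem~\ref{thm:edge}, with $\mu-d=-\bar c$, $\kappa=o(\sigma)$ and $\sigma=(1+o(1))\sqrt{d(k-1)}$.
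\end{proof}

\section{From constrained to independent blocks}\label{sec:coupling}

We prove Proposition~\ref{prop:coupling}. The idea is to resample a fraction $\eps$ of the columns with a small common random bias. The bias averages out of the conditional mean, but it restores the fluctuations of $\sum_jz_{aj}$ that the constraint suppressed.

We drop the index $a$ and work in $\cH_a$, whose dimension is $L-1$. In this section, constants may also depend on $\eps$. Let $J$ be the set of neighbors of $a$, let $\pi_j$ be the law of $z_j$, and let $\pi=\bigotimes_{j\in J}\pi_j$. By \eqref{eq:w} and (A1), $|J|\asymp V=(1+o(1))\mu\to\infty$. Write $\bar\eps=1-\eps$, and let $\varphi_t$ be the density of $\mathcal N(0,tI)$ on $\cH_a$.

\subsection{Local limit estimates}

For $R\subset J$ put $q_R(x)=\dP(\sum_{j\in R}z_j=x)$ and $V_R=\sum_{j\in R}w_j/(L-1)$. At most $L-1$ different laws $\pi_j$ occur. Each is supported on a coset of the lattice $\mathcal L$ of integer vectors in $\cH_a$. The differences of its atoms include all differences of two coordinate vectors, so they generate $\mathcal L$. Its characteristic function is therefore at most $e^{-c\|t\|^2}$ in modulus on the Voronoi cell of $2\pi\mathcal L^*$. Fourier inversion, as in the usual lattice local limit theorem, gives
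\begin{equation}\label{eq:llt}
q_R(x)=c_L V_R^{-(L-1)/2}\big(e^{-\|x\|^2/(2V_R)}+o(1)\big)\qquad(V_R\to\infty),
\end{equation}
uniformly over $x$ in the coset that carries the sum. We also have
\begin{equation}\label{eq:lltail}
q_R(x)\le CV_R^{-(L-1)/2}e^{-c\|x\|^2/V_R}.
\end{equation}
Indeed, split $R$ into two halves. One of the two partial sums must have norm at least $\|x\|/2$. Apply Hoeffding's inequality to it and \eqref{eq:llt} to the other.

Since $\sum_jn_{aj}=Ld$, the sum over all of $J$ is carried by $\mathcal L$ itself. All arguments of $q_R$ and $q_J$ below therefore lie in the correct cosets.

\subsection{Biased resampling}

Choose a constant $K_0$ such that a $\mathcal N(0,(\bar\eps/\eps)^2I)$ vector has norm at most $K_0$ with probability at least $1-\eps/2$. Let $\tau$ be such a vector conditioned on this event. Let $R$ contain each $j\in J$ independently with probability $\eps$. Take $Y,\tau,R$ independent. Define $Z'$ by keeping $z'_j=y_j$ for $j\notin R$, and by drawing $z'_j$ independently from
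\[
\big(1+V^{-1/2}\langle\tau,z\rangle\big)\,\pi_j(dz)
\]
for $j\in R$. This is a probability measure for large $V$. Since $\dE\tau=0$,
\begin{equation}\label{eq:marginal}
\text{given $Y$, the vector $z'_j$ has law }\ \bar\eps\,\delta_{y_j}+\eps\,\pi_j .
\end{equation}
The unconditional law of $Z'$ has the following density with respect to $\pi$:
\begin{equation}\label{eq:density}
D(z)=\dE_{R,\tau}\Bigg[\frac{q_R\big(-\sum_{j\notin R}z_j\big)}{q_J(0)}\prod_{j\in R}\big(1+V^{-1/2}\langle\tau,z_j\rangle\big)\Bigg].
\end{equation}
Call an array $z$ in the support of $\pi$ \emph{round} if $\|\sum_jz_jz_j^\top-VI\|\le(3\eta+V^{-1/4})V$.

\begin{lemma}\label{lem:density}
For large $n$, we have $\bar\eps D(z)\le1$ for every round $z$.
\end{lemma}

\begin{proof}
It suffices to show that $\limsup D(z)\le(1-\eps/2)^{-1}$ along any sequence of admissible profiles, blocks and round arrays. Put $x=V^{-1/2}\sum_jz_j$. We may assume that $x$ converges or that $\|x\|\to\infty$. Write
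\[
U=V^{-1/2}\sum_{j\notin R}z_j=\bar\eps x+G,\qquad G=V^{-1/2}\sum_j(\ind_{j\notin R}-\bar\eps)z_j .
\]
The vector $G$ is uniformly sub-Gaussian. By roundness and the central limit theorem, it converges in law to $\mathcal N(0,\eps\bar\eps I)$.

The event $V_R<\eps V/2$ has probability at most $e^{-cV}$, and the integrand in \eqref{eq:density} is always at most $e^{C\sqrt V}$. So this event contributes $o(1)$. Outside it, \eqref{eq:lltail} and the identity $x-U=(\eps U-G)/\bar\eps$ bound the integrand by
\[
C\exp\big(-c\|U\|^2+K_0\|x-U\|\big)\le C'\exp\big(-c\|U\|^2/2+2K_0\|G\|\big).
\]
The right-hand side is uniformly integrable. If $\|x\|\to\infty$, it tends to zero in probability, and hence $D(z)\to0$.

Now suppose that $x$ converges, and denote its limit by $x$ again. In probability, $V_R/V\to\eps$ and, by roundness, $V^{-1}\sum_{j\in R}z_jz_j^\top\to\eps I$. We use \eqref{eq:llt} and expand the logarithm of the product to second order. This gives
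\[
D(z)\to\int\varphi_{\eps\bar\eps}(u-\bar\eps x)\,\frac{\varphi_\eps(u)}{\varphi_1(0)}\ \dE_\tau\, e^{\langle\tau,x-u\rangle-\eps\|\tau\|^2/2}\,du .
\]
The exponential equals $\varphi_\eps(x-u-\eps\tau)/\varphi_\eps(x-u)$. Removing the conditioning on $\tau$ costs at most a factor $(1-\eps/2)^{-1}$, and the expectation then becomes $\varphi_{\eps+\bar\eps^2}(x-u)/\varphi_\eps(x-u)$. Next we use the Gaussian bridge identity
\[
\varphi_{\eps\bar\eps}(u-\bar\eps x)=\frac{\varphi_{\bar\eps}(u)\,\varphi_\eps(x-u)}{\varphi_1(x)},
\]
once at $x$ and once at $0$. It turns the resulting integral into
\[
\frac1{\varphi_1(x)}\int\varphi_{\eps\bar\eps}(u)\,\varphi_{\eps+\bar\eps^2}(x-u)\,du=1,
\]
because $\eps\bar\eps+\eps+\bar\eps^2=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:coupling}}

By Lemma~\ref{lem:density}, $(1-\bar\eps D\ind_{\rm round})\pi$ is a nonnegative measure. Its mass is at least $\eps$; let $\pi^\circ$ be its normalization. Toss an independent coin with success probability $\bar\eps$. If it succeeds and $Z'$ is round, set $Z=Z'$. Otherwise draw $Z$ from $\pi^\circ$, independently of everything else. Then $Z$ has law exactly $\pi$.

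The measure $\pi^\circ$ is invariant under permutations of the $L$ rows, and $\tr ZZ^\top=(L-1)V$ is constant. So under $\pi^\circ$ we have $\dE Z=0$ and $\dE ZZ^\top=VI$.

Fix a good value of $Y$. By \eqref{eq:good} and (A1), $\|YY^\top-VI\|\le3\eta V$. Given also $\tau$, the matrix $Z'Z'^\top$ is a sum of $O(V)$ independent bounded terms, with mean $\bar\eps\,YY^\top+\eps VI+O(\sqrt V)$. By Hoeffding's inequality, $Z'$ is round except with probability $Ce^{-c\sqrt V}$. So the law of $Z$ given $Y$ is within $Ce^{-c\sqrt V}$, in total variation, of the mixture $\bar\eps\,\mathrm{Law}(Z'\mid Y)+\eps\pi^\circ$. By \eqref{eq:marginal}, under this mixture
\[
\dE Z=\theta Y,\qquad \dE ZZ^\top=\theta\,YY^\top+(1-\theta)VI,\qquad \dP(z_j\ne y_j)\le2\eps .
\]
Since $\|Z\|_F^2=O(V)$, the three estimates follow. \qed

\section{Ihara--Bass formula and norm bounds}\label{sec:ihara}

We prove Proposition~\ref{prop:indep}. The main input is the following bound, proved in Appendix~\ref{sec:trace}.

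\begin{proposition}\label{prop:trace}
Assume that $d\le n^2$ and that the profile is admissible. Let $B$ be the matrix \eqref{eq:B} for the vectors $x_f=\alpha_fz_f$, where the $\alpha_f$ are deterministic and $\max_f|\alpha_f-1|=o(1)$. With probability at least $1-n^{-10}$, the spectral radius of $B$ satisfies $\rho(B)<(1+4/L)\sigma$.
\end{proposition}

\begin{lemma}\label{lem:ihara}
Let $B$ be given by \eqref{eq:B}, put $\tilde w_f=\|x_f\|^2$, and assume $\sum_a\tilde w_{aj}\le K$ for all $j$. For real $\lambda$ with $|\lambda|>K$, define
\[
c_j=1+\sum_a\frac{\tilde w_{aj}}{\lambda-\tilde w_{aj}},\qquad
\zeta_j=\sum_a\frac{x_{aj}}{\lambda-\tilde w_{aj}},\qquad
M(\lambda)=P+\sum_f\frac{x_fx_f^\top}{\lambda-\tilde w_f}-\sum_j\frac{\lambda}{c_j}\zeta_j\zeta_j^\top .
\]
If also $|\lambda|>\rho(B)$, then $M(\lambda)$ is positive definite on $\cH$.
\end{lemma}

\begin{proof}
We have $c_j\ge1-K/|\lambda|>0$, so $M$ is continuous on $\{|\lambda|>K\}$. It tends to $P$ as $|\lambda|\to\infty$. It therefore suffices to show that $\lambda$ is an eigenvalue of $B$ whenever $M(\lambda)v=0$ for a nonzero $v\in\cH$.

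Put $F_j=\langle\zeta_j,v\rangle/c_j$. For an edge $f=(a,j)$ let
\[
\chi_f=\frac{\langle x_f,v\rangle-\tilde w_fF_j}{\lambda-\tilde w_f},\qquad
\psi_f=F_j-\chi_f=\frac{\lambda F_j-\langle x_f,v\rangle}{\lambda-\tilde w_f}.
\]
Then $\sum_a\chi_{aj}=c_jF_j-(c_j-1)F_j=F_j$, so $\psi=B_2\chi$. Next, $\sum_f\psi_fx_f=v-M(\lambda)v=v$, and in particular $\chi\ne0$. Vectors in different blocks are orthogonal, so
$(B_1\psi)_f=\langle x_f,v\rangle-\tilde w_f\psi_f=\lambda\chi_f$. Thus $B\chi=\lambda\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep} for $d\le n^2$]
Fix a sign and put $t=\pm(1+4/L)\sigma$. Let $\alpha_f=1+O(1/\sigma)$ be the root near $1$ of $\alpha=1-\alpha^2w_f/t$, and let $x_f=\alpha_fz_f$. This choice makes $t-\tilde w_f=t\alpha_f$. By \eqref{eq:w} there is $K=(1+o(1))k(1-p)$ that bounds both $K_j=\sum_a\alpha_{aj}w_{aj}$ and $\sum_a\tilde w_{aj}$ for every $j$. Note that $K=\kappa+o(\sigma)<|t|$.

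Let $z_j=\sum_az_{aj}$ be the $j$-th column of $Z$. On the event of Proposition~\ref{prop:trace}, Lemma~\ref{lem:ihara} gives
\[
P+\frac1t\sum_f\alpha_fz_fz_f^\top\ \succeq\ \sum_j\frac{z_jz_j^\top}{t+K_j}\ \succeq\ \frac{ZZ^\top}{t+K}.
\]
The second inequality holds for either sign of $t$, because $x\mapsto1/(t+x)$ decreases on $[0,K]$. Multiply by $|t+K|$, and use $ZZ^\top=H(Z)+\sum_fz_fz_f^\top$ and $\alpha_f-1=-\alpha_f^2w_f/t$. We obtain
\[
\pm H(Z)\preceq(|t|\pm K)P+\frac1{|t|}\sum_f(\alpha_fK-\alpha_f^2w_f)\,z_fz_f^\top .
\]
By \eqref{eq:w}, $\alpha_fK-\alpha_f^2w_f\le(1+3/L)\kappa$. Therefore
\[
\pm\big(H(Z)-\kappa P\big)\preceq\Big(1+\frac5L\Big)\sigma P+\frac\kappa\sigma\sum_aZ_aZ_a^\top .
\]
Since $\kappa\mu/\sigma=\sigma$, this is \eqref{eq:indep} with $\xi=0$. It holds for both signs outside an event of probability $2n^{-10}$. On that event we take $\xi=3nd\le3n^3$, which suffices because $\|Z\|_F^2\le nd$.
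\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep} for $d>n^2$]
We use the following inequality of Brailovskaya and van Handel \cite[Section~2]{BvH}. Let $S=\sum_jS_j$ be a sum of independent centered symmetric $n\times n$ matrices with $\|S_j\|\le R$. Let $\varsigma^2=\|\dE S^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $S$. Then for all $t\ge0$, with a universal constant $C$,
\[
\dP\Big(\|S\|>2\varsigma+C\big((v\varsigma)^{1/2}(\log n)^{3/4}+vt^{1/2}+R^{1/3}\varsigma^{2/3}t^{2/3}+Rt\big)\Big)\le2ne^{-t}.
\]
Take $S_j=\sum_{a\ne b}z_{aj}z_{bj}^\top$, so that $S=H(Z)$. Each $S_j$ is a difference of two positive semidefinite matrices of norm at most $k$, so we may take $R=k=O(\sigma/\sqrt n)$. By \eqref{eq:w} and \eqref{eq:z},
\[
\dE S^2=\sum_j\sum_{a\ne b}w_{bj}\frac{w_{aj}}{L-1}P_a\preceq\Big(1+\frac2L\Big)\kappa\sum_aV_aP_a ,
\]
so $2\varsigma\le(2+3/L)\sigma$ by (A1). Terms with different indices $(j,\{a,b\})$ are uncorrelated, so $v^2\le Cc_*=O(\sigma^2/n)$ by (A2). Integrating the tail bound gives $\dE(\|H(Z)\|-2\varsigma)_+=o(\sigma)$. Also $\kappa=o(\sigma)$, so $\xi=(\|H(Z)\|-2\varsigma)_+$ has the required properties.
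\end{proof}

\section{The trace method: proof of Proposition~\ref{prop:trace}}\label{sec:trace}

Let $\mu',\kappa',\sigma'$ be $\mu,\kappa,\sigma$ multiplied by $1+3/L$. By \eqref{eq:w} and (A1), the weights $\tilde w_f=\|x_f\|^2$ satisfy
\begin{equation}\label{eq:tw}
\tfrac12\le\tilde w_f\le L,\qquad \sum_j\tilde w_{aj}\le(L-1)\mu',\qquad \sum_{b\ne a}\tilde w_{bj}\le\kappa'\quad\text{for }a\sim j .
\end{equation}
Put $T=B^{\ell-1}B_1$. Since $\|B_2\|\le k$, we have $\rho(B)^{2\ell}\le k^2\|T\|_F^2$. We will show that
\begin{equation}\label{eq:T}
\dE\|T\|_F^2\le nd\,e^{o(\ell)}(\sigma')^{2\ell}.
\end{equation}
As $k^2nd\le n^5=e^{o(\ell)}$, Markov's inequality then gives $\dP(\rho(B)\ge(1+4/L)\sigma)\le e^{-c\ell}\le n^{-10}$.

\subsection{Path expansion}

An entry of $T$ is a sum over non-backtracking walks $j_0,a_1,j_1,\dots,a_\ell,j_\ell$ in $\Gamma$ with prescribed first and last edges. The weight of a walk is $\prod_{i=1}^\ell\langle x_{a_ij_{i-1}},x_{a_ij_i}\rangle$. So $\|T\|_F^2$ is a sum over pairs of such walks that share their first edge and their last edge. Each of the $4\ell$ edge traversals contributes one vector. A pair has expectation zero unless every edge that it uses is traversed at least twice in total, and we keep only these pairs.

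The \emph{shape} of a pair is its class under relabeling of the left and of the right vertices. Suppose that the graph spanned by the pair has $e$ edges, $v_1$ left vertices, $v_2$ right vertices and cycle rank $g$. Define
\[
h=2\ell-e\ge0,\qquad u=\frac e2+1-v_2 .
\]
Every vertex other than $j_0$ and $j_\ell$ has degree at least $2$. Hence the sum of $(\deg-2)_+$ is at most $2g$ over all vertices, and at most $2u$ over the right vertices. It follows that
\begin{equation}\label{eq:deg}
u\ge0,\qquad v_2-v_1\le g+1,\qquad \sum_{\deg x\ge3}\deg x\le6g,\qquad \sum_{j\text{ right},\ \deg j\ge3}\deg j\le6u .
\end{equation}

\begin{lemma}\label{lem:shape}
The pairs of a given shape contribute to $\dE\|T\|_F^2$ at most
\[
Cnd\,(\sigma')^{2\ell}\,\Big(\frac C\sigma\Big)^h\Big(\frac C\kappa\Big)^g\Big(\frac\kappa\mu\Big)^u\min\Big\{1,\frac{c_*}\mu\Big\}^{(g-6u)_+}.
\]
\end{lemma}

\begin{proof}
The expectation factors over the left vertices. Suppose that $a$ has degree $\delta_a$ and is passed $t_a$ times. Then $t_a\ge\delta_a$ and $\sum_a(t_a-\delta_a)=h$. Each inner product is at most $L$ in absolute value. If $\delta_a=2$, with edges $f$ and $f'$, then by \eqref{eq:z} the factor of $a$ is at most
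\[
L^{t_a-2}\,\dE\langle x_f,x_{f'}\rangle^2=L^{t_a-2}\,\frac{\tilde w_f\tilde w_{f'}}{L-1}
\]
in absolute value. If $\delta_a\ge3$, it is at most $L^{t_a}\le L^{t_a-\delta_a}C^{\delta_a}(L-1)^{-1}\prod_{f\ni a}\tilde w_f$. By \eqref{eq:deg}, the expectation for one pair is therefore at most $C^gL^h(L-1)^{-v_1}\prod_f\tilde w_f$ in absolute value.

We now sum $\prod_f\tilde w_f$ over the embeddings of the shape in $\Gamma$. Fix a spanning tree rooted at a left vertex, bound each of the $g$ remaining weights by $L$, and sum from the leaves to the root. By \eqref{eq:tw}, a right vertex contributes $(L-1)\mu'$. A left vertex other than the root differs from its grandparent, so it contributes $\kappa'$. The root contributes $n$.

There is a second bound, in which a cycle is closed by a whole wedge. By \eqref{eq:deg}, at least $(g-6u)_+$ of the edges outside the tree have a right endpoint of degree $2$. Such an endpoint is a leaf of the tree. If we sum over it first, with both of its neighbors fixed, it contributes at most $L^2c_*$ by (A2), in place of $(L-1)\mu'$.

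Using $v_2-v_1\le g+1$, we find that the shape contributes at most
\[
C^{g+1}L^h\,n\,(\mu')^{v_2}(\kappa')^{v_1-1}\min\{1,c_*/\mu\}^{(g-6u)_+}.
\]
Finally, $v_2=e/2+1-u$ and $v_1-1=e/2-1+u-g$. So
$(\mu')^{v_2}(\kappa')^{v_1-1}=(\sigma')^{2\ell-h}(\kappa/\mu)^{u-1}(\kappa')^{-g}$, and $\mu/\kappa\le2d$.
\end{proof}

\subsection{Counting shapes}

Suppress all vertices of degree $2$ other than $j_0,j_\ell$ in the spanned graph. What remains has at most $2g+2$ vertices and $3g+1$ edges, and each edge stands for a path of length at most $2\ell$. So there are at most $\ell^{C(g+1)}$ spanned graphs of cycle rank $g$, with $j_0$ and $j_\ell$ marked. It remains to count the pairs of walks on a given graph.

\paragraph{Case $d\ge d_0$} A non-backtracking walk has no choice at a vertex of degree $2$. The edge multiplicities exceed $2$ by a total of $2h$. So, by \eqref{eq:deg}, the two walks pass at most $6g+2h$ times through vertices of degree at least $3$. There are thus at most $\ell^{C(g+h+1)}$ shapes with given $g$ and $h$.

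We claim that the product of the last four factors in Lemma~\ref{lem:shape} is at most $(Cd_0^{-1/12})^{g+h}$. We always have $\sigma\ge cd_0^{1/2}$. If $k\ge d_0^{1/2}$, the factor $(C/\kappa)^g$ suffices. If $k<d_0^{1/2}$, then
\[
\frac\kappa\mu\le d_0^{-1/2},\qquad \frac{c_*}\mu\le C\Big(\frac kn+\frac{\log n}d\Big)\le d_0^{-1/2},\qquad u+(g-6u)_+\ge\frac g6,
\]
and the claim follows again. Since $d_0$ grows faster than every power of $\ell$, the sum over $g$ and $h$ is at most $\ell^Cnd(\sigma')^{2\ell}$. This proves \eqref{eq:T}.

\paragraph{Case $d<d_0$} Only shapes that embed in $\Gamma$ matter, and by (A3) they have $g\le1+2\ell/r$. Since $\log\ell=o(r)$, there are $e^{o(\ell)}$ spanned graphs. Since $\sigma\to\infty$, the product of the last four factors in Lemma~\ref{lem:shape} is at most $C^g=e^{o(\ell)}$.

Two given vertices of $\Gamma$ are joined by at most two non-backtracking walks of any given length at most $r/4$. Indeed, three such walks would span a connected graph with fewer than $r$ edges, which by (A3) has at most one cycle. In such a graph, a non-backtracking walk is determined by its endpoints, its length and the direction in which it follows the cycle.

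Cut the two walks into $O(\ell/r)$ pieces of length at most $r/4$. Each piece is specified by its last vertex and one bit. So a given spanned graph carries at most $(4\ell+2)^{O(\ell/r)}=e^{o(\ell)}$ pairs of walks. This proves \eqref{eq:T}. \qed

\section{Proof of Theorem~\ref{thm:bulk}}\label{sec:bulk}

Condition on an admissible profile and put $\kappa_L=(1-1/L)\kappa$. Spectral distributions of hollowed Gram matrices are taken on $\cH$. Let $\nu_{\gamma,L}$ be the image of $\nu_{(1-1/L)\gamma}$ under multiplication by $\sqrt{1-1/L}$. It is centered, and for $i\ge2$ its $i$-th free cumulant is $\lim\mu\kappa_L^{i-1}/\sigma^i$.

\paragraph{The independent model} We first show that the spectral distribution of $H(Z)/\sigma$ tends to $\nu_{\gamma,L}$ in probability. Replacing one block $Z_a$ changes $H(Z)$ by a matrix of rank at most $2L$. By the bounded differences inequality, the distribution function has variance $O(1/n)$ at each point. It is thus enough to compute the expected moments.

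Fix $q\ge1$; constants may now depend on $q$. The trace of $H(Z)^q$ is a sum over closed walks $a_0,j_1,a_1,\dots,j_q,a_q=a_0$ with $a_{i-1}\ne a_i$. The weight of a walk is $\prod_{i=1}^q\langle z_{a_ij_i},z_{a_ij_{i+1}}\rangle$, where $j_{q+1}=j_1$. Define $e,v_1,v_2,g$ as before. Every edge must be used at least twice and every right vertex has degree at least $2$, so $2v_2\le e\le q$. A shape contributes
\[
O\big(nd^{v_2}k^{v_1-1}\big)=O\big(n\sigma^e(k/d)^{e/2-v_2}k^{-g}\big).
\]
This is $o(n\sigma^q)$ if $e<q$, or if $g\ge1$ and $k\to\infty$. If $k$ is bounded, it is $o(n\sigma^q)$ unless every right vertex has degree $2$. In that case a right vertex on a cycle has at most $c_*=o(d)$ images once the other vertices are placed, so shapes with $g\ge1$ are again negligible.

What remains are the contour walks of plane trees with $q$ edges, with a left root and no right leaf. A left vertex with edges $f_1,\dots,f_\delta$ contributes
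\[
\dE\tr\prod_{i=1}^\delta z_{f_i}z_{f_i}^\top=(L-1)^{1-\delta}\prod_{i=1}^\delta w_{f_i},
\]
so the expected weight of the walk is $(L-1)^{1-v_2}\prod_fw_f$. We claim that the sum of $\prod_fw_f$ over the embeddings of the tree is
\begin{equation}\label{eq:tree}
N\big((L-1)\mu\big)^{v_2}\kappa_L^{v_1-1}+o(n\sigma^q).
\end{equation}

First, we may sum over all homomorphisms in which each left vertex other than the root differs from its grandparent. To see this, place the vertices in order, starting from the root. A right vertex that repeats an earlier one has $O(1)$ choices in place of $O(d)$. A repeated left vertex has $O(1)$ choices in place of $k$, which suffices if $k\to\infty$. If $k$ is bounded, we may assume that all right vertices have degree $2$. A repeated left vertex and its parent then have $O(c_*)=o(d)$ choices together.

Now remove the leaves one at a time. A right leaf gives $(1+o(1))(L-1)\mu$ by (A1). A left leaf gives $(1+o(1))\kappa_L$ by (A4), unless the edge from its parent to its grandparent is exceptional. Counting from that edge shows that the exceptional cases contribute $O(\eta nd\cdot d^{v_2-1}k^{v_1-1})=o(n\sigma^q)$ in total. This proves \eqref{eq:tree}.

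Grouping the indices $i$ according to $j_i$ is a bijection from these trees to the non-crossing partitions of $[q]$ without singletons. A right vertex of degree $\delta$ corresponds to a part of size $\delta$. Since $\dim\cH=N(L-1)$, the expected $q$-th moment is
\[
\sum_{\mathcal P}\ \prod_{S\in\mathcal P}\frac{\mu\kappa_L^{|S|-1}}{\sigma^{|S|}}+o(1),
\]
where $\mathcal P$ runs over these partitions. By the moment--cumulant formula \cite{NS}, this tends to the $q$-th moment of the compactly supported measure $\nu_{\gamma,L}$.

\paragraph{The uniform model} Fix $\eps\in(0,1/2)$ and couple the blocks independently by Proposition~\ref{prop:coupling}. Constants below do not depend on $\eps$, and $n$ is large in terms of $\eps$. Let $\hat Y_a$ and $\hat Z_a$ be $Y_a$ and $Z_a$ multiplied by the indicator that $Y_a$ is good, and put $\Delta_a=\hat Z_a-\hat Y_a$. For $v\in\dR^m$ we have $\dE\|Z_av\|^2=\sum_jw_{aj}v_j^2$. By the first estimate of Proposition~\ref{prop:coupling} and Jensen's inequality,
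\[
\dE\|\hat Z_av\|^2+\dE\|\hat Y_av\|^2\le C\sum_{j\sim a}v_j^2 .
\]
By the third estimate, the $j$-th column of $\Delta_a$ has expected squared norm at most $C\eps\ind_{j\sim a}$. For $a\ne b$, write
$\hat Z_a\hat Z_b^\top-\hat Y_a\hat Y_b^\top=\Delta_a\hat Z_b^\top+\hat Y_a\Delta_b^\top$.
By independence, the expected squared Frobenius norm of this matrix is at most $C\eps$ times the number of common neighbors of $a$ and $b$. Summing over $a\neq b$ gives
\[
\dE\big[\|H(Z)-H(Y)\|_F^2\,\ind_{\text{all blocks are good}}\big]\le C\eps mk^2\le C'\eps n\sigma^2 .
\]
Since $\eps$ is arbitrary, the Hoffman--Wielandt inequality and Proposition~\ref{prop:local} show that the spectral distribution of $H(Y)/\sigma$ tends to $\nu_{\gamma,L}$ in probability. By \eqref{eq:good}, so does that of $(YY^\top-\mu P)/\sigma$.

This last matrix is the compression of $(XX^\top-\mu I)/\sigma$ to $\cH$, which has codimension at most $2n/L$ in $\ind^\perp$. By interlacing, the two distribution functions differ by at most $4/L$. Finally $\nu_{\gamma,L}\to\nu_\gamma$ as $L\to\infty$, and the theorem follows. \qed

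\end{document}
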